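# WKB Periods for Screening Systems of Type BCD and Vacuum Eigenvalues of Local Integrals of Motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the ODE/IM correspondence for the vacuum eigenvalues of local integrals of motion, in all odd spins and at generic coupling, for screening systems of type BCD with bosonic and fermionic nodes. These include the systems attached to orthosymplectic affine superalgebras and to the deformed $O(N)$ sigma models. The eigenvalues are the WKB periods of an explicit equation whose symbol is a product of ratios of Gamma functions. As an application, the two new linear problems proposed by Vitchev for the cylindrical integrals of motion are established in every spin.

*2020 Mathematics Subject Classification.* Primary 81R12; Secondary 34M60, 17B69.

**Contents.** 1. Introduction. 2. Chains of free bosons and their linear problems. 3. Vacuum eigenvalues and WKB periods. 4. Conclusion. A. Miura operators. B. Jack polynomials and the Coulomb gas. C. Symmetry of the WKB periods. D. Charges commuting with $I_3$.

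## 1 Introduction

The ODE/IM correspondence [DT, BLZ2] predicts that the spectrum of an integrable conformal field theory is encoded in a linear differential equation. It has been formulated for affine Lie algebras [DDMST, FF2, MRV] and for some models with fermionic screening operators, such as the paperclip model [LVZ]. Its local form compares two objects:

- The *vacuum eigenvalue* of the local integral of motion $I_s$ of spin $s$. This is a polynomial in the momenta $P=(P_1,\dots,P_n)$ of a Fock module (see §2.1).
- The *WKB period* $\int S_s\,dt$. Here $S_s$ is the $s$-th coefficient of the logarithmic derivative of a WKB solution (see §3.1).

For bosonic screening operators of affine Toda type, the integrals $I_s$ were constructed by Feigin and Frenkel [FF1]. Systems with arbitrarily many fermionic nodes arose in the dual description of the deformed $O(N)$ sigma model [LS]. They belong to a family of type BCD, studied through quantum toroidal algebras and affine Yangians in [FJMV, LV].

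The comparisons with WKB periods that we know of were made for finitely many spins; see for example [IZ, T]. Most recently, Vitchev [V2] found two new linear problems for the cylindrical integrals of motion of [V1]. He obtained them from computed data, and checked them through spins $11$ and $15$. Thus the following question has remained open.

> Which linear problem belongs to a general screening system of type BCD, and does it give the vacuum eigenvalues in all spins?

We answer it for the family shown in Table 1.

| Chain (see §2.1) | Screening system |
|---|---|
| $(3\vert 3,\dots,3\vert 3)$ | $D_n^{(1)}$ |
| $(1\vert 3,\dots,3\vert 3)$ | $B_n^{(1)}$, $A_{2n-1}^{(2)}$ |
| $(1\vert 3,\dots,3\vert 1)$ | $C_n^{(1)}$, $D_{n+1}^{(2)}$ |
| $(1\vert 3,\dots,3\vert 2)$ | $A_{2n}^{(2)}$ |
| two colours, any boundaries | affine superalgebras of orthosymplectic type, twisted or not |
| $(1\vert 1,2,1,\dots,c_n\vert c_n)$ | deformed $O(n+1)$ sigma model |
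| $(1\vert 3,2\vert 2)$, $(1\vert 3,3\vert 3)$ | cylindrical Solutions 2 and 3 |

*Table 1. Examples of chains.*

Here is the result for the deformed $O(n+1)$ model. Take $n\ge2$ bosons $\Phi_i$ whose levels $\kappa_i$ are alternately $\beta$ and $1-\beta$. Put $\nu_i=\kappa_i-1$ and
$$\gamma_\nu(u)=\frac{\Gamma(u+\frac{1+\nu}2)}{\Gamma(u+\frac{1-\nu}2)}. \tag{1.1}$$

**Theorem 1.1** (special case of Theorem 3.2). *Let $\beta$ be generic. For every odd $s$ there is a nonzero local charge $I_s$ which commutes with the screening operators $e^{\Phi_i-\Phi_{i+1}}$, $e^{-\Phi_1-\Phi_2}$ and $e^{\Phi_{n-1}+\Phi_n}$. These charges commute with each other. The vacuum eigenvalue of $I_s$ is the normalized $s$-th WKB period of*
$$\mathcal P(\partial_t)\psi=E\,(e^{\beta t}-e^{(\beta-1)t})\psi,\qquad 
\mathcal P(u)=\frac{\gamma_{\beta-1}(u)\gamma_{-\beta}(u)\gamma_1(u)}{\gamma_{\nu_1}(u)\gamma_{\nu_n}(u)}\prod_{i=1}^n\gamma_{\nu_i}(u+P_i)\gamma_{\nu_i}(u-P_i).$$

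The proof has two parts. For two families of bosonic systems, we obtain $I_s$ at infinitely many couplings as the residue of a Coulomb gas integral. The same integral is a sum over partitions which obeys a three-term difference equation, and this equation is the Fourier transform of the linear problem. We then reach all other systems by interpolation in the rank.

Several ideas are borrowed. Local integrals appear at poles of nonlocal ones in [BLZ1]. Coulomb gases on the circle were summed with Jack polynomials in [FLS]. Our boundary weights are Jack analogues of vanishing integrals of [RV]. Miura operators of fractional order come from [PR], and their relation to Calogero operators from [GR].

Section 2 defines the chains and their linear problems. Section 3 states the main theorem and proves it. Four auxiliary results are proved in the appendices.

## 2 Chains of free bosons and their linear problems

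### 2.1 Preliminaries on free fields

Fix $\epsilon_1+\epsilon_2+\epsilon_3=0$, and put $\beta=-\epsilon_2/\epsilon_3$ and $g=-\epsilon_1\epsilon_2\epsilon_3$. Except in §3.3 and Appendices B and C, $\beta$ is *generic*, by which we mean transcendental.

**Definition 2.1.** A *chain* is a sequence $(d\,|\,c_1,\dots,c_n\,|\,d')$ of *colours* in $\{1,2,3\}$, with $n\ge2$. We set
$$\nu_i=\epsilon_{c_i},\qquad \kappa_i=g/\nu_i,\qquad \ell=\sum_i\nu_i,\qquad h=2\ell-\epsilon_d-\epsilon_{d'} .$$

We always assume $h\ne0$. This is automatic if the $c_i$ take at most two values.

#### 2.1.1 Definition of local charges

Let $\mathcal V=\mathbb C[\partial^rJ_i]$ be the Heisenberg vertex algebra with $J_i=\partial\Phi_i$ and $J_i(x)J_j(y)\sim\kappa_i\delta_{ij}(x-y)^{-2}$. It is graded by weight. A *local charge* of spin $s\ge1$ is a class $[A]\in\mathcal V_{s+1}/\partial\mathcal V_s$. The commutator of $[A]$ and $[B]$ is $[A_{(0)}B]$.

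Put $\operatorname{sh}x=2\sinh(x/2)$. On the cylinder the propagator of $J_i$ is $\kappa_i\operatorname{sh}(x-y)^{-2}$. The *symbol* $\widehat A$ is obtained from $A$ by making all self-contractions with the regular function $\kappa_i(\operatorname{sh}(x-y)^{-2}-(x-y)^{-2})$.

The map $A\mapsto\widehat A$ is a bijection which commutes with $\partial$ and preserves the part of top degree in $J$. By Wick's theorem, it turns operator products into Wick products with the cylinder propagator. The charge $[A]$ acts on a Fock module as the constant Fourier mode of ${:}\widehat A{:}$. Its *vacuum eigenvalue* is therefore $\widehat A(P)$, the value of the symbol at constant $J_i=P_i$.

#### 2.1.2 Definition of integrals of motion

Let $\pi_\alpha$ be the Fock module generated by $e^{\alpha\cdot\Phi}$, and let $S_\alpha:\mathcal V\to\pi_\alpha$ be the residue of this field. A charge $[A]$ *commutes with* $e^{\alpha\cdot\Phi}$ if $S_\alpha A\in\partial\pi_\alpha$.

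**Definition 2.2.** An *integral of motion* of a chain is a local charge with the following properties.

1. It commutes with the *bulk screenings* $e^{(\Phi_i-\Phi_{i+1})/\epsilon_a}$ for all $a\notin\{c_i,c_{i+1}\}$.
2. If $c_n\ne d'$, it commutes with $e^{\Phi_n/\epsilon_{d'}}$ and $e^{2\Phi_n/\epsilon_a}$, where $a$ is the remaining colour. If $c_n=d'$, it is invariant under $J_n\mapsto-J_n$.
3. The same holds at the left end, with $(-\Phi_1,c_1,d)$ in place of $(\Phi_n,c_n,d')$.

The bulk screening between different colours is fermionic. If $c_n=d'$, an integral of motion also commutes with $e^{(\Phi_{n-1}+\Phi_n)/\epsilon_a}$, so the diagram ends in a fork.

For one boson of colour $c$ and level $\kappa$, put $T_{c,e}=(J^2+(\epsilon_c-\epsilon_e)\partial J)/2\kappa$. Let $B_{c,e}$ be the Virasoro algebra generated by $T_{c,e}$ if $c\ne e$, and the even subalgebra if $c=e$. We use three known facts.

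**(F1)** For $c\neq e$, the algebra $B_{c,e}$ is the kernel of either boundary screening. The quotient of the Heisenberg algebra by it is an irreducible Virasoro module of lowest weight one. Likewise, the two bulk screenings between equal colours have the same kernel. See [FF1].

**(F2)** A vertex subalgebra of the rank one Heisenberg algebra which contains $J^2$ but not $J$ consists of even elements [DG].

**(F3)** If all $c_i$ are equal, the joint kernel of the bulk screenings is freely generated in weights $1,\dots,n$. The systems $B_n^{(1)}$ and $C_n^{(1)}$ have integrals of motion only in odd spins, so these commute. See [FF1].

By (F1) and (F2), *a vertex subalgebra which contains $T_{c,e}$ and has no vector of weight one is contained in $B_{c,e}$*.

### 2.2 The linear problem of a chain

Put $R_\nu(u)=(u+\nu/2)/(u-\nu/2)$ and
$$R(u)=\frac{R_{\epsilon_1}(u)R_{\epsilon_2}(u)R_{\epsilon_3}(u)}{R_{\epsilon_d}(u)R_{\epsilon_{d'}}(u)}\prod_{i=1}^nR_{\nu_i}(u+P_i)R_{\nu_i}(u-P_i). \tag{2.1}$$
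Let $\mathcal P(u)=u^{h/\epsilon_3}(1+O(u^{-1}))$ be the formal series with $\mathcal P(u+\epsilon_3/2)=R(u)\,\mathcal P(u-\epsilon_3/2)$. When $\epsilon_3=1$, it is the Stirling expansion of (2.1) with each $R_\nu$ replaced by $\gamma_\nu$. The *linear problem* of the chain is
$$\mathcal P(\partial_t)\psi=E\,V(t)\psi,\qquad V(t)=e^{-\epsilon_2t}-e^{\epsilon_1t}. \tag{2.2}$$

### 2.3 The cylindrical families

Let $\epsilon=(-1-a,\,a,\,1)$ and $p^2=a/(1+a)$. Put $\phi=\Phi_1/\sqrt{\kappa_1}$ and $X=\Phi_2/\sqrt{\kappa_2}$.

The chain $(1|3,2|2)$ has the screenings $e^{p\phi}$ and $e^{-p\phi\pm\sqrt{1-p^2}X}$, and
$$\mathcal P(u)=u\,(u^2-P_1^2)\,\gamma_a(u+P_2)\gamma_a(u-P_2).$$
The chain $(1|3,3|3)$ has the screenings $e^{p\phi}$ and $e^{-p\phi\pm pX}$, and
$$\mathcal P(u)=(u^2-P_1^2)(u^2-P_2^2)\,\gamma_a(u).$$

These are the screening systems of Solutions 2 and 3 in [V2, §4]. In the notation of [V2, §5], put $u=T/\sigma$ and take $x^\sigma$ proportional to $e^{-t}$. After conjugation by a power of $x$, equation (2.2) becomes the Gamma form of the operators proposed there.

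## 3 Vacuum eigenvalues and WKB periods

### 3.1 Definition of WKB periods

Put $\mathcal A=V^{-1}\mathcal P(\partial_t)$, $\Lambda=\mathcal A^{\epsilon_3/h}$ and $k_a=s\epsilon_a/h$. The WKB solution of (2.2) is
$$\psi=\exp\sum_{m\ge-1}E^{-m\epsilon_3/h}\int S_m\,dt .$$
Write $\operatorname{res}$ for the coefficient of $\partial_t^{-1}$, and $\equiv$ for equality modulo total derivatives. It is standard that $S_s\equiv-\frac1s\operatorname{res}\Lambda^s$ [W].

Let $y=(1-e^{-\epsilon_3t})^{-1}$. Then $V'/V=\epsilon_1+\epsilon_3y$ and $y'=\epsilon_3y(1-y)$. Hence $\operatorname{res}\Lambda^s\in V^{-k_3}\mathbb C[y]$, and
$$V^{-k_3}y^m\equiv\frac{(-k_1)_m}{(k_3)_m}V^{-k_3}.$$
The *normalized WKB period* $W_s$ is defined by
$$\operatorname{res}\Lambda^s\equiv W_s\,V^{-k_3}. \tag{3.1}$$
On any twisted cycle, $\int S_s\,dt$ is therefore $W_s$ times the Beta integral $-\frac1s\int V^{-k_3}dt$.

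This definition applies to any series $R$ with $\log R=h/u+O(u^{-2})$. The following is proved in Appendix C.

**Proposition 3.1.** *$W_s$ is a polynomial in the $\epsilon_a$, in $h^{\pm1}$, and in the remaining coefficients of $\log R$. It is symmetric in $\epsilon_1,\epsilon_2,\epsilon_3$.*

In particular $W_s$ is defined whenever $h\neq0$. Terms containing derivatives of $V$ have lower degree in $P$. So for a chain the part of degree $s+1$ is
$$W_s^{\rm top}=[u^{-s-1}]\prod_i(1-P_i^2/u^2)^{s\nu_i/h}. \tag{3.2}$$
The first period is $W_1=-h^{-1}(\sum_i\nu_iP_i^2-ng/12)$.

### 3.2 Main theorem

**Theorem 3.2.** *Let $\beta$ be generic, and consider any chain with $h\ne0$.*

(i) *For every odd $s\ge1$ there is an integral of motion $I_s$ of spin $s$, and these integrals commute with each other.*

(ii) *The vacuum eigenvalue of $I_s$ is $W_s$.*

(iii) *Suppose that some $\nu_j/h$ is irrational, as is the case whenever the $c_i$ are not all equal. Then $I_s\neq0$, and $I_s$ spans the space of local charges of spin $s$ which commute with $I_3$.*

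For the chains of §2.3, a finite computation in [V2, §4] shows that the commutant of the screenings in spin $3$ is one-dimensional at the sampled couplings, and hence at generic coupling. So the charge of spin $3$ in [V2] is proportional to ours. By (iii), the same is true for every odd-spin charge commuting with it. Theorem 3.2 thus proves the proposed correspondence for Solutions 2 and 3 in all spins.

By Proposition 3.1 we may permute the colours, and by homogeneity we may rescale $\epsilon$. In the proof we therefore assume
$$\epsilon=(\beta-1,\,-\beta,\,1),\qquad d\in\{2,3\},\qquad d'=3 .$$
Bosons of colours $1,2,3$ then have levels $\beta$, $1-\beta$ and $g=\beta(\beta-1)$.

### 3.3 Proof of the main theorem for chains of one colour

**Proposition 3.3.** *For $n\ge3$ and odd $s$, the chain $(d|2,\dots,2|3)$ has an integral of motion of spin $s$ with vacuum eigenvalue $W_s$.*

By (F1) it is enough to impose one screening at each node, and we take those with denominator $\epsilon_1$. The assertion is then the solvability of a finite inhomogeneous linear system over $\mathbb Q(\beta)$. The ranks of its matrix and of its augmented matrix take their generic values at all but finitely many $\beta$. It therefore suffices to solve the system for infinitely many rational values $\beta_0$.

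#### 3.3.1 The Coulomb gas

Put $\kappa=1-\beta$ and fix $k\ge1$. Take layers $Y_0,\dots,Y_n$ of $2k$ particles each, and put $X_i^-=Y_{i-1}$ and $X_i^+=Y_i$. If $d=2$, omit $Y_0$, and instead split $Y_1$ into two sets $X_1^-,X_1^+$ of $k$ particles each.

The charge $\alpha_a\in\mathbb Z^n$ of a particle $a$ has $i$-th component $\pm1$ if $a\in X_i^\pm$, and $0$ otherwise. The total charge is zero.

Consider the configurations on the circle in which $X_i^-$ and $X_i^+$ alternate for every $i$. Let $l_i$ be the total length of the arcs from the points of $X_i^-$ to the next points of $X_i^+$. Define
$$Z(P)=\int\prod_{a<b}\Bigl|2\sin\frac{\theta_a-\theta_b}2\Bigr|^{\kappa\,\alpha_a\cdot\alpha_b}\,e^{\mathrm i\sum_iP_il_i}\,d\theta. \tag{3.3}$$

A *cluster* $F$ is a set of at least two consecutive particles. Let $m_i^\pm=|F\cap X_i^\pm|$. Alternation gives $|m_i^+-m_i^-|\le1$, and hence
$$\sum_{a<b\in F}\alpha_a\cdot\alpha_b=\frac12\sum_i\bigl((m_i^+-m_i^-)^2-m_i^+-m_i^-\bigr)=-M_F,\qquad M_F:=\sum_i\min(m_i^+,m_i^-). \tag{3.4}$$

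Let $D$ be the number of particles, and let $M$ be the value of $M_F$ for the cluster of all particles. Every proper cluster has $M_F<M$. Put $p=D+s-M$. Explicitly,
$$(M,p)=(2kn,\ 2k+s)\quad(d=3),\qquad (M,p)=(k(2n-1),\ k+s)\quad(d=2).$$
Choose $k$ so that $p$ is a prime larger than $2n+s$, and put $\beta_0=-p/M$. This gives infinitely many values $\beta_0$. At $\beta=\beta_0$ we have
$$\kappa M=D+s,\qquad h=s/k,\qquad \gcd(k,s)=1,\qquad j\beta_0\notin\mathbb Z\quad(0<j<M). \tag{3.5}$$

Compactify each chamber of the configuration space as a manifold with corners [AS]. The boundary hypersurfaces correspond to clusters $F$, with defining functions $\rho_F$. Each distance between two particles is a positive smooth function times the product of the $\rho_F$ over the clusters containing both.

By (3.4), the integrand of (3.3) is a smooth density times $\prod_F\rho_F^{-\kappa M_F+|F|-2}$. It is bounded for $\operatorname{Re}\beta>1$, and the integral continues meromorphically in $\beta$. Faces with $M_F=0$ cause no poles. By (3.5), the only faces which cause a pole at $\beta_0$ are the total collisions. These faces are disjoint, so the pole is at most simple.

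#### 3.3.2 The residue is an integral of motion

Let $\Omega$ be the cone of configurations on the line with $x_1=0$ in which $X_i^-$ and $X_i^+$ alternate, beginning with $X_i^-$. Put $\mathcal M=\prod_{a<b}|x_a-x_b|^{\kappa\alpha_a\cdot\alpha_b}$. Let $\chi$ be a cutoff function of the diameter, equal to $1$ near $0$.

For a polynomial $f$ in the $x_a$ and in the inverses $(x_a-x_b)^{-1}$ with $\alpha_a\cdot\alpha_b\ne0$, define
$$\tau(f)=\operatorname*{Res}_{\beta=\beta_0}\int_\Omega\chi\,\mathcal Mf\,dx .$$
A cluster which contains a pole of $f$ has $M_F\geq1$, so the analysis of §3.3.1 applies. By (3.5), $\tau$ sees only the homogeneous part of $f$ of degree $s+1$.

For large $\operatorname{Re}\beta$, the function $\mathcal Mf$ vanishes on $\partial\Omega$. Moreover $\int(\partial_b\chi)\mathcal Mf$ is regular at $\beta_0$. Integration by parts gives
$$\tau\bigl(\mathcal M^{-1}\partial_{x_b}(\mathcal Mf)\bigr)=0\qquad(b\ne1). \tag{3.6}$$

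Let $\mathcal E=\exp\sum_a\alpha_a\cdot\Phi(x_a)$. Since the total charge is zero, its Taylor series has coefficients in $\mathcal V$. Put $G=\tau(\mathcal E)\in\mathcal V_{s+1}$.

**Lemma 3.4.** *Let $\alpha$ be the charge of a particle and let $c=2/(\kappa|\alpha|^2)$. At $\beta=\beta_0$, the charge $[G]$ commutes with $e^{-c\alpha\cdot\Phi}$.*

*Proof.* The screening operator sends $\mathcal E$ to the sum of the residues in $w$ of
$$\prod_b(w-x_b)^{-2\alpha\cdot\alpha_b/|\alpha|^2}\,e^{-c\alpha\cdot\Phi(w)}\,\mathcal E .$$
The exponent is $-2$ if $\alpha_b=\alpha$, and a nonnegative integer otherwise.

Fix a particle $a$ of charge $\alpha$, and let $f(x_a)$ be the factor of $\mathcal M\mathcal E$ which depends on $x_a$. Apart from factors independent of $x_a$, the residue at $w=x_a$ multiplied by $\mathcal M$ equals
$$f\,\partial_{x_a}(f^{-c})=\frac c{c-1}\,\partial_{x_a}(f^{1-c}).$$
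Here $c\neq1$, because $\kappa\notin\mathbb Z$. Hence $\mathcal M\,S_{-c\alpha}\mathcal E$ is a sum of terms $\partial_{x_a}(\mathcal Mf_a)$, where the $f_a$ take values in $\pi_{-c\alpha}$.

The terms with $a\ne1$ are killed by (3.6). Before setting $x_1=0$, translation covariance gives $\sum_b\partial_{x_b}(\mathcal Mf_1)=\mathcal M\,\partial f_1$. So the remaining term contributes $\partial\tau(f_1)$. ∎

Since $\epsilon_1=-\kappa$, these are the screenings we need. If $d=2$, they include both branches of the fork, and we average $G$ over $J_1\mapsto-J_1$.

It remains to find the vacuum eigenvalue. We have
$$\widehat{\mathcal E}(P)=\prod_{a<b}\Bigl(\frac{\operatorname{sh}(x_a-x_b)}{x_a-x_b}\Bigr)^{\kappa\alpha_a\cdot\alpha_b}\exp\sum_a(\alpha_a\cdot P)x_a .$$
At a total collision in (3.3), each $l_i$ tends to $0$ or to $2\pi$, according as $X_i^-$ or $X_i^+$ comes first. Thus $\operatorname{Res}_{\beta_0}Z$ is a sum of polynomials in $P$ multiplied by the exponentials $e^{2\pi\mathrm i\sum_{i\in I}P_i}$, for $I\subset\{1,\dots,n\}$. Setting $x=\mathrm i\theta$, we see that *the term with $I=\emptyset$ is a nonzero constant times $\widehat G(P)$.*

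#### 3.3.3 The residue is a WKB period

In this subsection $\mathcal P$ also denotes the product of Gamma ratios itself. For large $\operatorname{Re}\beta$, define
$$F_0=1,\qquad F_j(u)=\sum_{l\ge0}\mathcal P(u+l)\,F_{j-1}(u+l+\beta). \tag{3.7}$$
The next lemma is proved in Appendix B.

**Lemma 3.5.** *For large real $\beta$,*
$$Z(P)=C(\beta)\prod_{i=1}^n(1+e^{2\pi\mathrm iP_i})\;F_k(\beta/2).$$
*Here $C(\beta)$ is a product of a nonzero constant, an exponential of $\beta$, and integer powers of $\beta$, $\Gamma(\beta/2)$, $\Gamma(\beta)$ and $\Gamma(2\beta)$.*

By (3.5), $C(\beta_0)$ is finite and nonzero.

Subtract finitely many terms of the asymptotic expansion of the summand in (3.7). This expresses $F_j(u)$ as a convergent sum plus a combination of Hurwitz zeta functions $\zeta(m+1-j(h+1),u)$. By induction, $F_j$ continues meromorphically and has an asymptotic expansion in $u^{j(h+1)}\mathbb C[[u^{-1}]]$.

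For generic $P$, the function $\mathcal P$ is regular at the points $(j-\frac12)\beta_0+l$ with $1\le j\le k$ and $l\in\mathbb Z$, again by (3.5). For $j<k$ we have $jh\notin\mathbb Z$ at $\beta_0$, so no zeta function has a pole. For $j=k$ exactly one has a pole. Hence the residue of $F_k(\beta/2)$ is a nonzero constant times
$$\omega=\operatorname{res}_u\mathcal P(u)F_{k-1}(u+\beta),$$
where $\operatorname{res}_u$ is the coefficient of $u^{-1}$. Comparing with §3.3.2, we find that $\widehat G(P)$ is a nonzero multiple of $\omega$.

To compute $\omega$, identify $u=\partial_t$ and $t=-\partial_u$. Equation (3.7) says $F_j(u)-F_j(u+1)=\mathcal P(u)F_{j-1}(u+\beta)$. For the formal series $\widetilde F=\sum_{j<k}\eta^jF_j(u+\beta)$ this gives
$$(V-\eta\mathcal P)\widetilde F=-\eta^k\,\mathcal P(u)F_{k-1}(u+\beta). \tag{3.8}$$

Write $V=tv(t)$ with $v(0)=1$. Division by $t$, order by order in $\eta$, gives a factorization
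$$t-\eta v^{-1}\mathcal P=U\cdot(t-\sigma),\qquad \sigma=\sum_{j\ge1}\eta^j\sigma_j(u).$$
Here $U=1+O(\eta)$ is a pseudo-differential operator whose coefficients are regular at $t=0$. By (3.8),
$$\sigma=-\partial_u\log\widetilde F+\eta^kv^{-1}\bigl(\mathcal PF_{k-1}(u+\beta)\bigr)+O(\eta^{k+1}).$$
Derivatives have no residue, so $\operatorname{res}_u\sigma_k=\omega$.

On the other hand,
$$1-\eta\mathcal A=(t^{-1}Ut)(1-t^{-1}\sigma).$$
Apply $\operatorname{Tr}\log$, where $\operatorname{Tr}=\operatorname{res}_{t=0}\operatorname{res}_u$ is the Adler trace. The first factor contributes nothing, since $U$ is regular at $t=0$. For $j\ge2$, the operator $(t^{-1}\sigma)^j$ contains only powers $t^{-m}$ with $m\ge2$, so its trace vanishes. Therefore $\operatorname{res}_u\sigma_k=\operatorname{Tr}\mathcal A^k/k$.

At $\beta_0$ we have $\mathcal A^k=\Lambda^s$. By (3.1),
$$\omega=\frac{W_s}k\operatorname*{res}_{t=0}V^{-k}=\pm\frac1k\binom{k\beta_0-1}{k-1}W_s .$$
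The binomial coefficient is nonzero by (3.5). Finally, $W_s$ is even in $P_1$, so the averaging for $d=2$ does not change the eigenvalue. This proves Proposition 3.3. ∎

### 3.4 Proof of the main theorem for all chains

#### 3.4.1 Universal formulas

Define fields $U_j$ by the Miura transformation
$$L_1\cdots L_n=\partial^\ell+\sum_{j\ge1}U_j\,\partial^{\ell-j},\qquad L_i=e^{-\Phi_i}\partial^{\nu_i}e^{\Phi_i}. \tag{3.9}$$
A *word* is a formal expression built from the $U_j$ by means of $\partial$ and the vertex algebra products. The following is proved in Appendix A.

**Lemma 3.6.** (a) *Every word is annihilated by the bulk screenings.*

(b) *For every word $w$ and every $m$, there is a polynomial $\widehat w$ in the jets of $J_1,\dots,J_m$ and in arbitrary complex "lengths" $\nu_1,\dots,\nu_m$ with two properties.*

- *If every $\nu_i$ is one of $\epsilon_1,\epsilon_2,\epsilon_3$, then $\widehat w$ is the symbol of $w$ on that chain.*
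- *The substitution $J_i=J+\nu_{i+1}/2$, $J_{i+1}=J-\nu_i/2$ turns $\widehat w$ into the polynomial in which $\nu_i$ and $\nu_{i+1}$ are merged to $\nu_i+\nu_{i+1}$.*

The function (2.1) has the same merging property, and so does $W_s$.

We call a chain *pure* if all $c_i=2$. By merging, pure chains determine $\widehat w$ at all lengths $\nu_i=n_i\epsilon_2$ with positive integers $n_i$. These lengths are Zariski dense.

**Lemma 3.7.** *Let $X$ be a combination of words of weight $\Delta\ge2$, with coefficients rational in $\ell$. Suppose that on all sufficiently long pure chains $X$ is a total derivative, respectively an integral of motion. Then the same holds on every chain with the same $d,d'$ at whose value of $\ell$ the coefficients are regular.*

*Proof.* Being a total derivative is a linear condition on the symbol, and it is preserved by merging. So the first case follows from density.

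In the second case the bulk conditions hold by Lemma 3.6 (a). Consider the right end, with boundary colour $e$. A direct computation from (3.9) gives
$$T:=\frac{U_1^2-2U_2+(2\ell-1-\epsilon_e)\partial U_1}{2g}=\sum_i\frac1{2\kappa_i}\Bigl(J_i^2+\bigl(\nu_i-\epsilon_e+2\sum_{j>i}\nu_j\bigr)\partial J_i\Bigr).$$
This Virasoro field gives weight one to the bulk screenings and to the right boundary screenings. If $c_n=e$, it is even in $J_n$.

Let $\mathsf L_1$ be its mode of degree one. The $\mathfrak{sl}_2$ projector
$$\Pi=\sum_{j\ge0}\frac{(-1)^j\,\partial^j\mathsf L_1^j}{j!\,(2\Delta-2)(2\Delta-3)\cdots(2\Delta-1-j)}$$
is the identity modulo $\partial$, kills the image of $\partial$ in weight $\Delta$, and commutes with these screenings. Hence the right boundary condition for $[X]$ is equivalent to $\Pi X\in\mathcal V'\otimes B_{c_n,e}$, where $\mathcal V'$ is generated by the other bosons. Replace $X$ by $\Pi X$. This is again a combination of words, and no new poles appear.

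Take $m$ lengths, and split the product (3.9) before the last one. Then $X$ becomes a finite sum of tensor products $w'\otimes w''$ of words, with coefficients rational in the lengths. Replace each $w'$ by $\widehat{w'}$, and collect the coefficients of the monomials in the jets of $J_1,\dots,J_{m-1}$. We obtain finitely many combinations $f_r$ of words for the last factor.

Suppose that all lengths are large multiples of $\epsilon_2$. Then the last factor is a pure chain. The $f_r$ and its own field $T$ lie in the subalgebra defined by its bulk screenings and by $B_{2,e}$. This subalgebra is graded and has no vector of weight one. So every product of weight one formed from $T$ and the homogeneous parts of the $f_r$ has zero symbol.

By density, these symbols vanish for all lengths. Now take the lengths of the given chain, so that the last factor is one boson of colour $c$. The $f_r$ and $T=T_{c,e}$ generate a subalgebra with no vector of weight one. By §2.1.2 it lies in $B_{c,e}$. Hence $X\in\mathcal V'\otimes B_{c,e}$.

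The left end is treated in the same way, with $\epsilon_e-1$ in place of $2\ell-1-\epsilon_e$. ∎

#### 3.4.2 Interpolation in the rank

Choose monomials in the $\partial^rU_j$ which form a basis of the differential polynomials of weight $s+1$ modulo $\partial$. Let $\mathscr B_s$ be the set of their normally ordered products.

The part of $U_j$ of top degree in $J$ is the coefficient of $u^{-j}$ in $\prod_i(1+J_i/u)^{\nu_i}$. On any chain with $n\ge s+1$, these polynomials for $j\le s+1$ are algebraically independent. Comparing parts of top degree, we see that *the charges defined by $\mathscr B_s$ are linearly independent on such a chain*.

On a long pure chain, (F3) shows that these charges span the joint kernel of the bulk screenings modulo $\partial$. The projector $\Pi$ shows that every integral of motion has a representative in this kernel. So the integral of Proposition 3.3 is a combination of $\mathscr B_s$.

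We now look for $A_s=\sum_{w\in\mathscr B_s}a_w(\ell)\,w$ with $a_w\in\mathbb Q(\beta,\ell)$. For every $m\ge2$ and all lengths with sum $\ell$, we impose:

1. $\widehat A_s(P)=W_s$.
2. If $\nu_m=\epsilon_2$, then $\widehat A_s\in\partial\mathcal V+\mathcal V'\otimes\widehat B_{2,d'}$.
3. If $\nu_1=\epsilon_2$, the corresponding condition at the left end.

These are polynomial identities in the free lengths, and they amount to a linear system for the $a_w$.

Consider a finite subsystem, and put $\ell=n\epsilon_2$ with $n$ large. By merging, the integral of Proposition 3.3 satisfies the identities whenever the lengths are positive multiples of $\epsilon_2$. The degrees of the identities do not depend on $n$. So for large $n$ the identities hold for all lengths with sum $n\epsilon_2$.

Thus every finite subsystem is solvable at infinitely many $\ell$, and hence over $\mathbb Q(\beta,\ell)$. There are only finitely many unknowns, so the whole system has a solution $A_s$.

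On long pure chains the $[A_s]$ are integrals of motion of $B_n^{(1)}$ or $C_n^{(1)}$, and they commute by (F3). Apply Lemma 3.7 to $A_s$ and to $(A_s)_{(0)}A_{s'}$. We obtain statements (i) and (ii) for every chain at whose value $\ell_0$ of $\ell$ the coefficients are regular.

#### 3.4.3 Proof of Theorem 3.2 (i) and (ii)

It remains to exclude a pole at $\ell_0$. We use the following result, proved in Appendix D.

**Proposition 3.8.** *Let $I_3$ be a local charge of spin $3$ on a chain, with vacuum eigenvalue $W_3$. Let $I\ne0$ be a local charge of spin $s$ which commutes with $I_3$.*

(a) *The vacuum eigenvalue of $I$ has degree $s+1$.*

(b) *If $\nu_j/h$ is irrational, the coefficient of $P_j^{s+1}$ in this eigenvalue is nonzero.*

Lengthen the chain by appending triples of bosons of the three different colours. This changes neither $\ell_0$ nor $h$. We arrange that $n\ge\max(s+1,4)$ and $c_n=d'$.

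Suppose that $A_s$ has a pole of order $r\ge1$ at $\ell_0$. Let $X$ be the value of $(\ell-\ell_0)^rA_s$ at $\ell_0$. On the lengthened chain, $[X]\ne0$ by the linear independence of $\mathscr B_s$. It is an integral of motion by Lemma 3.7. Its vacuum eigenvalue is zero, because $W_s$ is regular at $\ell_0$.

Let $s=3$. Since the eigenvalue vanishes, $X$ contains no monomial without derivatives. So we may write $X=a\,U_2\partial U_1+b\,(\partial U_1)^2$. Its class must be even in $J_n$. Modulo $\partial$, the odd cubic part is
$$-\tfrac a2\,\nu_n\,\partial J_n\sum_{i<n}\nu_iJ_i^2,$$
which forces $a=0$. The odd part is then $2b\,\nu_n\,\partial J_n\sum_{i<n}\nu_i\partial J_i$, which forces $b=0$. This is a contradiction, so $A_3$ is regular at $\ell_0$.

For any other $s$, Lemma 3.7 now shows that $[X]$ commutes with $[A_3]$. This contradicts Proposition 3.8 (a). Hence every $A_s$ is regular at $\ell_0$, and $I_s=[A_s]$ has properties (i) and (ii) on the original chain.

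#### 3.4.4 Proof of Theorem 3.2 (iii)

By (3.2), the coefficient of $P_j^{s+1}$ in $W_s$ is $\pm\binom{s\nu_j/h}{(s+1)/2}$, which is nonzero. So $I_s\ne0$.

Let $I$ be a charge of spin $s$ commuting with $I_3$. Subtract a multiple of $I_s$ so that the coefficient of $P_j^{s+1}$ in the eigenvalue vanishes. The difference is zero by Proposition 3.8 (b). This completes the proof of Theorem 3.2. ∎

## 4 Conclusion

We have attached a linear problem to every chain with $h\neq0$, and shown that its WKB periods are the vacuum eigenvalues of a commuting family of local integrals of motion.

The theorem concerns formal WKB series and highest weight vectors. We have not treated excited states, for which Bethe equations are given in [LV], or the asymptotics of actual spectral determinants. Uniqueness has been proved among the charges commuting with $I_3$. We have not shown that the screening conditions alone force a charge to commute with $I_3$.

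## Appendix A. Miura operators

We prove Lemma 3.6.

### A.1 Bulk screenings

Statement (a) is known [PR]. We check it in our conventions. It is enough to consider two adjacent bosons. Put $\varphi=\Phi_1-\Phi_2$. The screening $e^{\varphi(w)/\epsilon_a}$ shifts $\Phi_1(x)$ by $(\kappa_1/\epsilon_a)\log(w-x)$ and $\Phi_2(x)$ by $-(\kappa_2/\epsilon_a)\log(w-x)$.

Let $a=1$, so that both colours lie in $\{2,3\}$, and put $r=(w-x)^{-1}$. In all four cases $L_1L_2$ becomes
$$e^{-\Phi_1}\partial^{\nu_1-1}\,(\partial-\beta r)\,e^{\varphi}\,(\partial+\beta r)\,\partial^{\nu_2-1}e^{\Phi_2}.$$
The singular part of the three middle factors is $e^\varphi(\beta(1-\beta)r^2+\beta\varphi'r)$. Its product with $e^{\varphi(w)/(\beta-1)}$ has zero residue at $w=x$. The case $a=2$ follows by $\beta\leftrightarrow1-\beta$.

Let $a=3$. If the two colours are equal, use (F1). Otherwise $\kappa_1+\kappa_2=1$, and the kernel of $L_1L_2$ is proportional to $\int_{x'}^xf(y)\,dy$, where
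$$f(y)=(x-y)^{-\kappa_1}(y-x')^{-\kappa_2}e^{\varphi(y)}.$$
Collapsing the contour of $w$ onto $[x',x]$ gives a multiple of $\iint(w-y)f(w)f(y)\,dw\,dy$, which vanishes by antisymmetry. This argument is valid for $0<\beta<1$, and the identity extends to all $\beta$ by rationality.

### A.2 Products of Miura operators

For one boson of length $\nu$ and level $\kappa$, Wick's theorem gives the symbol of $L(x_1)\cdots L(x_N)$ as $e^{-\sum\Phi(x_j)}\,Q\,e^{\sum\Phi(x_j)}$. Here $Q$ is a pseudo-differential operator in $x_1,\dots,x_N$ which does not depend on $\Phi$.

For colour $3$, it is the operator
$$Q_1=\sum\ \prod_{\{j,l\}}\frac g{\operatorname{sh}(x_j-x_l)^2}\prod_{j\ \rm unpaired}\partial_j,$$
where the sum runs over all sets of disjoint pairs. By [OS], it commutes with
$$H=\sum_j\partial_j^2-2g\sum_{j<l}\operatorname{sh}(x_j-x_l)^{-2}.$$

For colours $1$ and $2$ we have $\kappa=1+\nu$. The kernel of $Q$, expanded at $y_j=x_j$, is
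$$\Gamma(-\nu)^{-N}\Bigl(\prod_{j<l}\operatorname{sh}(x_j-x_l)\operatorname{sh}(y_j-y_l)\Big/\prod_{j,l}\operatorname{sh}(x_j-y_l)\Bigr)^{\kappa},$$
with the branch for which the factors with $j\ne l$ multiply to $1$ on the diagonal. Since $\kappa(\kappa-1)=g$, this kernel is annihilated by $H_x-H_y$ [La]. So $Q$ again commutes with $H$.

In all three cases the coefficients of $Q$ are rational in the $e^{x_j}$. In the zone $x_1\gg\dots\gg x_N$, the operator $Q$ tends to $\prod_j\gamma_\nu(\partial_j)$.

These properties determine $Q$. Indeed, the principal symbol of the difference of two such operators is annihilated by $\sum\xi_j\partial_{x_j}$ and tends to zero in the zone. It therefore vanishes.

For a positive integer $\nu$, put
$$Q_\nu=\prod_{r=1}^\nu Q_1\bigl(\partial+\tfrac{\nu+1}2-r\bigr),$$
where all the $\partial_j$ are shifted. The coefficient of $\prod\partial_j^{\nu-m_j}$ is a polynomial in $\nu$, and this defines $Q_\nu$ for all $\nu\in\mathbb C$.

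By polynomiality, $Q_\nu$ commutes with $H$, tends to $\prod\gamma_\nu(\partial_j)$, and satisfies
$$Q_\nu(\partial+\nu'/2)\,Q_{\nu'}(\partial-\nu/2)=Q_{\nu+\nu'}(\partial). \tag{A.1}$$
In particular $Q=Q_\nu$ for each of the three colours.

For a chain, the symbols of the products $U_{j_1}(x_1)\cdots U_{j_N}(x_N)$ are therefore the coefficients of
$$\prod_ie^{-\sum_j\Phi_i(x_j)}\,Q_{\nu_i}\,e^{\sum_j\Phi_i(x_j)}.$$
The symbol of any word is obtained from these by taking iterated Laurent coefficients. The formula is polynomial in the $\nu_i$, and (A.1) is the merging property. This proves (b). ∎

## Appendix B. Jack polynomials and the Coulomb gas

We prove Lemma 3.5. Let $\beta$ be large and real, $N=2k$, $x_a=\mathrm i\theta_a$, $z_a=e^{x_a}$, and $\Delta(\theta)=\prod_{a<b}|z_a-z_b|$.

For dominant $\lambda\in\mathbb Z^N$, let $\mathsf P_\lambda$ be the Jack polynomial for the weight $\Delta^{2\beta}$. We normalize it by a positive constant, so that the functions $\Psi_\lambda=\Delta^\beta\mathsf P_\lambda$ form an orthonormal basis of the symmetric functions on the torus. Put $\xi_a=\lambda_a+\beta(N+1-2a)/2$ and $p_1=\sum z_a$.

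We use the Sekiguchi and Pieri formulas [Ma, Chapter VI]:
$$H\Psi_\lambda=|\xi|^2\Psi_\lambda,\qquad Q_1(\partial+P)\Psi_\lambda=\prod_a(\xi_a+P)\,\Psi_\lambda,\qquad p_1\Psi_\lambda=\sum_a\rho_a(\lambda)\Psi_{\lambda+e_a},$$
where
$$\rho_a(\lambda)^2=\prod_{b\ne a}\phi(\xi_a-\xi_b),\qquad \phi(y)=\frac{(y+\beta)(y+1-\beta)}{y(y+1)}=\phi(-1-y).$$

### B.1 The interlacing operator

The integrand of (3.3) is a product of one factor for each boson. Let $\mathcal K_P$ be the integral operator whose kernel is the factor of one boson. It integrates over $X^+$ with $X^-$ fixed, and its kernel is bounded by (3.4). We claim that
$$\mathcal K_P\Psi_\lambda=q_\lambda(P)\Psi_\lambda,\qquad q_\lambda(P)=c(\beta)\,(1+e^{2\pi\mathrm i(P-k\beta)})\prod_{a=1}^N\gamma_{-\beta}(\xi_a+P). \tag{B.1}$$
Here $c(\beta)$ is $\Gamma(\beta)^N$ times a nonzero constant and an exponential of $\beta$.

Let $D(z)=\prod_{a<b}(z_b-z_a)$. For $0<z_1<\dots<z_N$ and large $\operatorname{Re}u$, integration over $0<y_1<z_1<\dots<y_N<z_N$ gives
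$$\int \mathsf P_\lambda(y)D(y)\prod_{a,b}|y_a-z_b|^{\beta-1}\prod_ay_a^{u-1}dy=\prod_aB(\lambda_a+(N-a)\beta+u,\beta)\;D(z)^{2\beta-1}\prod_az_a^{u+\beta-1}\;\mathsf P_\lambda(z).$$
For large $u\in\beta+\mathbb Z$, this is the formula of [OO, §6] in $N+1$ variables, one of which is zero. It follows for general $u$ by Carlson's theorem.

The integrand is an alternating Laurent polynomial times a product of functions of one variable. So the integral is an alternating multilinear function of the $N$ paths.

Move the $z_a$ to the unit circle. By Cauchy's theorem, the sum of the $N$ arcs between them equals $(e^{2\pi\mathrm iu}-1)$ times the path $[0,z_1]$. Hence the integral over the arcs is $\pm(1-e^{2\pi\mathrm iu})$ times the one above. Writing $\mathcal K_P$ in the variables $y,z$ gives $u=P+\frac12-k\beta$, and (B.1) follows.

### B.2 The boundary weights

Put
$$b^3_\lambda=\int\Psi_\lambda\,d\theta,\qquad b^2_\lambda=\int\Delta(w)^{4\beta}\,\mathsf P_\lambda(w_1,w_1,\dots,w_k,w_k)\,dw .$$

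Divide (B.1) by $\Delta^\beta$, and let the points of $X^-$ collide in pairs. Then $k$ of the integrations become the Beta integral $B(\beta,\beta)$. Multiply by $\Delta(w)^{4\beta}$ and integrate over $w$. What remains is the integral of $\Psi_\lambda(X_1^-\cup X_1^+)$ against the factor of the first boson for $d=2$. This integral is therefore a constant times $B(\beta,\beta)^{-k}q_\lambda(P)b^2_\lambda$.

Expanding the constant function on $Y_n$ in the basis $\Psi_\lambda$, we obtain, up to a constant and a power of $B(\beta,\beta)$,
$$Z=\sum_\lambda b^d_\lambda\,\overline{b^3_\lambda}\,\prod_{i=1}^nq_\lambda(P_i). \tag{B.2}$$

Let $\lambda^*=(-\lambda_N,\dots,-\lambda_1)$. Both weights vanish unless $\lambda=\lambda^*$, for the following reasons.

- Integration by parts gives $\prod_a(\xi_a+P)\,b^3_\lambda=\int\Psi_\lambda\cdot Q_1(\partial-P)1\,d\theta$. The right side is even in $P$.
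- The factor of the first boson is invariant under $\theta\mapsto-\theta$ combined with the exchange of $X_1^-$ and $X_1^+$. Also $b^2_\lambda=b^2_{\lambda^*}$. Hence $(q_\lambda-q_{\lambda^*})b^2_\lambda=0$, and $q_\lambda$ determines $\lambda$.

So $\lambda=(\mu,\mu^*)$ for a partition $\mu$ with at most $k$ parts, and $\xi_j=\mu_j+\beta(k-j+\frac12)$ for $j\le k$. The weights are real, and we write them as $b^e_\mu$.

Now use $[H,p_1]=2\sum z_a\partial_{x_a}+p_1$ and integrate by parts. For $b^2$, the vector field acts on the factor $|\theta_{2j}-\theta_{2j-1}|^\beta$ as multiplication by $\beta w_j$ in the limit. For $e=2,3$ we find $b^e([H,p_1]\Psi)=-\epsilon_e\,b^e(p_1\Psi)$, that is,
$$\sum_a\Bigl(\xi_a+\frac{1+\epsilon_e}2\Bigr)\rho_a(\lambda)\,b^e_{\lambda+e_a}=0 .$$

Take $\lambda=(\mu,(\mu+e_j)^*)$. Only the terms $a=j$ and $a=j':=N+1-j$ survive. By the symmetry of $\phi$, we have $\rho_{j'}^2/\rho_j^2=\phi(2\xi_j)/\phi(2\xi_j+1)$. Moreover,
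$$\frac{\phi(2\xi)}{\phi(2\xi+1)}=\prod_{c=1}^3\frac{\xi+(1+\epsilon_c)/2}{\xi+(1-\epsilon_c)/2}.$$
It follows that
$$\frac{b^d_{\mu+e_j}b^3_{\mu+e_j}}{b^d_\mu b^3_\mu}=\frac{r(\xi_j+1)}{r(\xi_j)},\qquad r=\frac{\gamma_{\epsilon_1}\gamma_{\epsilon_2}\gamma_{\epsilon_3}}{\gamma_{\epsilon_d}\gamma_{\epsilon_3}} .$$
Thus $b^d_\mu b^3_\mu=C_0(\beta)\prod_{j=1}^kr(\xi_j)$ for some $C_0$ independent of $\mu$.

To find $C_0$, put $\mu=0$ and use Dyson's integral, $\int\Delta^{2a}\propto\Gamma(1+Na)/\Gamma(1+a)^N$. Up to factors of the kind allowed in Lemma 3.5,
$$b^3_0b^3_0\propto\frac{\Gamma(1+k\beta)^2}{\Gamma(1+2k\beta)},\qquad b^2_0b^3_0\propto\Gamma(1+k\beta),$$
$$\prod_j\gamma_{\epsilon_1}(\xi_j)\propto\Gamma(1+k\beta),\qquad\prod_j\gamma_{\epsilon_2}(\xi_j)\propto\frac1{\Gamma(\frac12+k\beta)},\qquad\prod_j\gamma_{\epsilon_3}(\xi_j)\propto1 .$$
By the duplication formula, $C_0$ is also of the allowed kind.

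Finally, apply the reflection formula to the $k$ factors $\gamma_{-\beta}(P-\xi_j)$ in (B.1). The sine factors telescope to $\cos\pi P/\cos\pi(P-k\beta)$. Hence, after absorbing an exponential of $\beta$ into $c(\beta)$,
$$q_\lambda(P)=c(\beta)\,(1+e^{2\pi\mathrm iP})\prod_{j=1}^k\gamma_{-\beta}(\xi_j+P)\gamma_{-\beta}(\xi_j-P).$$
Substituting into (B.2) leaves the sum $\sum_\mu\prod_j\mathcal P(\xi_j)$, which is $F_k(\beta/2)$. ∎

## Appendix C. Symmetry of the WKB periods

We prove Proposition 3.1. Write $\mathcal P_a$ for the series defined with step $\epsilon_a$.

The anti-automorphism $t\mapsto-t$, $\partial_t\mapsto\partial_t$ preserves residues up to $t\mapsto -t$. The exchange $\epsilon_1\leftrightarrow\epsilon_2$ sends $V(t)$ to $-V(-t)$. Hence $W_s$ is invariant under this exchange.

For the exchange $\epsilon_2\leftrightarrow\epsilon_3$, we may assume by Zariski density that $k_2$ and $k_3$ are positive integers. Write
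$$\mathcal A=(1-\mathsf b)^{-1}\mathsf a,\qquad \mathsf a=e^{\epsilon_2t}\mathcal P_3(\partial_t),\qquad \mathsf b=e^{-\epsilon_3t}.$$
Then $\Lambda^s=\mathcal A^{k_3}$ and $V^{-k_3}=\mathsf b^{-k_2}(1-\mathsf b)^{-k_3}$.

Expand (3.1) in powers of $\mathsf b$ and take the constant term, which kills total derivatives. On the left we obtain the products of $k_3$ letters $\mathsf a$ and $k_2$ letters $\mathsf b$ which end in $\mathsf a$. Each is a monic series in $\partial_t$, and its residue is unchanged by cyclic rotation. On the right we obtain $W_s$ times the number of these products. So *$W_s$ is the average of the residues of all products of $k_3$ letters $\mathsf a$ and $k_2$ letters $\mathsf b$.*

Choose a formal solution $\mathsf G$ of $\mathsf G(u)=\mathcal P_3(u)\mathsf G(u+\epsilon_2)$. Conjugation by $\mathsf G(\partial_t)$ fixes each of these products. It sends $\mathsf a$ to $e^{\epsilon_2t}$, and $\mathsf b$ to $e^{-\epsilon_3t}\mathsf H(\partial_t)$, where $\mathsf H(u)=\mathsf G(u-\epsilon_3)/\mathsf G(u)$. Since
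$$\frac{\mathsf H(u+\epsilon_2)}{\mathsf H(u)}=\frac{\mathcal P_3(u)}{\mathcal P_3(u-\epsilon_3)}=R(u-\epsilon_3/2),$$
the series $\mathsf H$ is a constant times a shift of $\mathcal P_2$. After the anti-automorphism above, these are the two letters for the exchanged parameters. Shifts do not change residues, and the constant cancels because all products are monic. This proves the symmetry.

By construction, $W_s$ can have poles only at $h=0$ and on the hyperplanes $s\epsilon_3/h\in\mathbb Z_{\le0}$. The symmetry excludes the latter. ∎

## Appendix D. Charges commuting with $I_3$

We prove Proposition 3.8. The argument for (a) is of a kind familiar from deformations of hydrodynamic systems; compare [LZ].

Put $p_m=\sum\nu_iJ_i^m$. By (3.2), the quartic part of the density of $I_3$ is a nonzero multiple of $\mathsf E=p_4-3p_2^2/h$.

Choose a density for $I$ whose part $B$ of top degree in $J$ is not a total derivative. In the commutator with $I_3$, the top degree comes from single contractions. Hence $B$ is a conserved density of the flow
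$$\dot J_i=\partial\bigl(J_i^3-\tfrac3hp_2J_i\bigr). \tag{D.1}$$

### D.1 The characteristic directions

At $J=P$, the Jacobian of (D.1) is
$$\bigl(3P_i^2-\tfrac3hp_2\bigr)\delta_{ij}-\tfrac6hP_i\nu_jP_j .$$
It has the eigenvector $r_i=P_i/(z-P_i^2)$, with eigenvalue $3z-3p_2/h$, for each root $z$ of
$$h+2\sum_j\frac{\nu_jP_j^2}{z-P_j^2}=0 .$$
For generic $P$ there are $n$ roots. They are nonzero, because $\epsilon_d+\epsilon_{d'}\neq0$.

Put $y_j=z/(z-P_j^2)$. The equation becomes $2\sum\nu_jy_j=\epsilon_d+\epsilon_{d'}$. So the pairs consisting of $(P_j^2)_j$ and a root are parametrized by $z$ and a point $y$ of this hyperplane.

The root is simple if $\sum\nu_jy_j(y_j-1)\neq0$. A direct computation gives
$$\mathsf E'''(r,r,r)=\frac{12}z\sum_j\nu_jy_j(y_j-1)(2y_j+1).$$

Neither sum vanishes identically on the hyperplane. Indeed, if $\sum\nu_jf(y_j)$ vanishes there, then $f'(y_1)=f'(y_2)$ there. For $n\ge3$ this is impossible. For $n=2$ we have $\nu_1+\nu_2\ne0$, so it can happen only for the cubic $f$, with $\nu_1=\nu_2$ and $y_1+y_2=1/3$. But then the value at $y_1=y_2=1/6$ is nonzero.

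Thus for generic $P$ the eigenvalues are distinct, and $\mathsf E'''(r,r,r)\neq0$ for every eigenvector $r$.

### D.2 Proof of (a)

The density $B$ is homogeneous in the number of derivatives. Suppose that this number is positive.

Expand $B(P+v)=\sum_mB_m(v)$ by degree in $v$. Let $m$ be minimal such that $B_m$ is not a total derivative for generic $P$. Then $m\ge2$. Let $v_a$ be the coordinates of $v$ in the eigenbasis, and let $\lambda_a$ be the eigenvalues.

The density $B_m$ is conserved by the linearized flow. In Fourier variables, its component in $v_{a_1},\dots,v_{a_m}$ is a polynomial on the hyperplane $\sum k_j=0$, and the flow multiplies it by $\sum\lambda_{a_j}k_j$. So this component vanishes unless all $a_j$ are equal. Hence $B_m\equiv\sum_ab_a(v_a)$.

Take the conservation law in degree $m+1$, and put $v_b=0$ for $b\ne a$. The linear flow now contributes a total derivative. The quadratic flow contributes $\dot v_a=c\,v_a\partial v_a$, where $c\ne0$ by §D.1. So $b_a$ is conserved by the equation $\dot v=v\,\partial v$.

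The variational derivative $f$ of $b_a$ then satisfies $\dot f-v\,\partial f=0$. Order monomials lexicographically, with higher derivatives first. The operator $f\mapsto\dot f-v\,\partial f$ multiplies the leading monomial of $f$ by a positive multiple of $\partial v$, up to lower terms, provided that this monomial contains a derivative. Therefore $f=0$.

So every $b_a$ is a total derivative, a contradiction. Hence $B=B(J)$ contains no derivatives. It is the part of degree $s+1$ of the vacuum eigenvalue, and it is nonzero.

### D.3 Proof of (b)

Conservation of $B(J)$ means that the product of its Hessian with the Jacobian of (D.1) is symmetric. With $a_i=s\nu_i/h$, Euler's identity turns this condition into
$$(P_j^2-P_i^2)\,\partial_i\partial_jB=2a_jP_j\,\partial_iB-2a_iP_i\,\partial_jB\qquad(i\ne j).$$

Let $P_j^qB_0$ be the term of highest degree in $P_j$, where $B_0$ does not depend on $P_j$. The coefficient of $P_j^{q+1}$ gives $(q-2a_j)\partial_iB_0=0$ for all $i\neq j$. Since $a_j$ is irrational, $B_0$ is constant. Hence $q=s+1$. ∎

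## References

[AS] S. Axelrod and I. M. Singer, Chern–Simons perturbation theory II, *J. Differential Geom.* **39** (1994).

[BLZ1] V. Bazhanov, S. Lukyanov and A. Zamolodchikov, Integrable structure of conformal field theory II, *Comm. Math. Phys.* **190** (1997).

[BLZ2] V. Bazhanov, S. Lukyanov and A. Zamolodchikov, Spectral determinants for Schrödinger equation and Q-operators of conformal field theory, *J. Stat. Phys.* **102** (2001).

[DDMST] P. Dorey, C. Dunning, D. Masoero, J. Suzuki and R. Tateo, Pseudo-differential equations, and the Bethe ansatz for the classical Lie algebras, *Nuclear Phys. B* **772** (2007).

[DG] C. Dong and R. Griess, Rank one lattice type vertex operator algebras and their automorphism groups, *J. Algebra* **208** (1998).

[DT] P. Dorey and R. Tateo, Anharmonic oscillators, the thermodynamic Bethe ansatz and nonlinear integral equations, *J. Phys. A* **32** (1999).

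[FF1] B. Feigin and E. Frenkel, Integrals of motion and quantum groups, *Lecture Notes in Math.* **1620** (1996).

[FF2] B. Feigin and E. Frenkel, Quantization of soliton systems and Langlands duality, *Adv. Stud. Pure Math.* **61** (2011).

[FJMV] B. Feigin, M. Jimbo, E. Mukhin and I. Vilkoviskiy, Deformations of $\mathcal W$ algebras via quantum toroidal algebras, *Selecta Math.* **27** (2021).

[FLS] P. Fendley, F. Lesage and H. Saleur, Solving 1D plasmas and 2D boundary problems using Jack polynomials and functional relations, *J. Stat. Phys.* **79** (1995).

[GR] D. Gaiotto and M. Rapčák, Miura operators, degenerate fields and the M2-M5 intersection, *JHEP* **01** (2022) 086.

[IZ] K. Ito and M. Zhu, Integrals of motion in conformal field theory with W-symmetry and the ODE/IM correspondence, arXiv:2408.12917.

[La] E. Langmann, Source identity and kernel functions for elliptic Calogero–Sutherland type systems, *Lett. Math. Phys.* **94** (2010).

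[LS] A. Litvinov and L. Spodyneiko, On dual description of the deformed $O(N)$ sigma model, *JHEP* **11** (2018) 139.

[LV] A. Litvinov and I. Vilkoviskiy, Integrable structure of BCD conformal field theory and boundary Bethe ansatz for affine Yangian, *JHEP* **08** (2021) 141.

[LVZ] S. Lukyanov, E. Vitchev and A. Zamolodchikov, Integrable model of boundary interaction: the paperclip, *Nuclear Phys. B* **683** (2004).

[LZ] S.-Q. Liu and Y. Zhang, Deformations of semisimple bihamiltonian structures of hydrodynamic type, *J. Geom. Phys.* **54** (2005).

[Ma] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[MRV] D. Masoero, A. Raimondo and D. Valeri, Bethe ansatz and the spectral theory of affine Lie algebra-valued connections I, II, *Comm. Math. Phys.* **344** (2016) and **349** (2017).

[OO] A. Okounkov and G. Olshanski, Shifted Jack polynomials, binomial formula, and applications, *Math. Res. Lett.* **4** (1997).

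[OS] T. Oshima and H. Sekiguchi, Commuting families of differential operators invariant under the action of a Weyl group, *J. Math. Sci. Univ. Tokyo* **2** (1995).

[PR] T. Procházka and M. Rapčák, $\mathcal W$-algebra modules, free fields, and Gukov–Witten defects, *JHEP* **05** (2019) 159.

[RV] E. Rains and M. Vazirani, Vanishing integrals of Macdonald and Koornwinder polynomials, *Transform. Groups* **12** (2007).

[T] N. Tanabe, The ODE/IM correspondence between $C(2)^{(2)}$-type linear problems and 2d $\mathcal N=1$ SCFT, arXiv:2604.14899.

[V1] E. Vitchev, Commuting integrals of motion for free bosonic CFTs revisited, arXiv:2611.23237.

[V2] E. Vitchev, Opers for the cylindrical integrals of motion, arXiv:2612.37549.

[W] G. Wilson, On two constructions of conservation laws for Lax equations, *Quart. J. Math. Oxford* **32** (1981).
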